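\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\scal}{{\rm scal}}
\newcommand{\spin}{{\rm spin}}

\begin{document}
\title{Two-loop self-dual QED beyond constant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the closed-form two-loop Euler-Heisenberg Lagrangians of self-dual QED to inhomogeneous fields. In an arbitrary self-dual background, the irreducible two-loop effective actions of spinor and scalar QED are shown to be proportional, up to the square of a one-loop quantity. We then obtain the two-derivative terms of both actions in closed form, to all orders in the field strength, as quadratic polynomials in polygamma functions. They give the first correction to the low-energy limit of the irreducible two-loop `all $+$' $N$-photon amplitudes for every $N$. For $N=4$ this correction agrees with a recent diagrammatic calculation, and for $N\to\infty$ its ratio to the one-loop correction tends to $\alpha\pi$.
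\end{abstract}

\section{Introduction}

A self-dual Maxwell field,
\begin{equation}
F_{\mu\nu}=\tfrac12\varepsilon_{\mu\nu\alpha\beta}F_{\alpha\beta},
\end{equation}
is a superposition of photons of one helicity. The effective action in such a field therefore generates the `all $+$' photon amplitudes \cite{dufish}. Dunne and Schubert \cite{ds} discovered that, if the field is also constant, the two-loop Lagrangians of scalar and spinor QED can be written in terms of the digamma function. This gave them the two-loop all $+$ amplitudes for any number of photons, at leading order in the low-energy expansion. Their work has been continued in several directions:

\begin{itemize}
\item The closed forms were rederived from the scalar propagator \cite{dgs} and by background-field integration by parts, and were carried over to other dimensions \cite{ibp} and to supersymmetric QED \cite{kt}.
\item The low-energy amplitudes were studied for other helicities \cite{msv}, and a one-particle reducible two-loop term was found \cite{gk}.
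\item The large-order behaviour was examined at two loops in magnetic and electric fields, and at three loops in two dimensions \cite{large}.
\end{itemize}

All of this concerns constant fields. Derivative corrections that are exact in the field strength are available at one loop \cite{deriv} but, to our knowledge, at no higher order (see the review \cite{review}). The momentum dependence of two-loop photon amplitudes with a massive loop is known for four photons in spinor QED \cite{acs1,acs2}.

Here we remove the restriction to constant fields. Our first result, eq.~(\ref{exact}), relates the two-loop spinor and scalar actions in any self-dual background, with no expansion in momenta. Our second, eqs.~(\ref{main})--(\ref{ZT}), gives their two-derivative terms in closed form. The resulting $N$-photon amplitudes are in eq.~(\ref{amp}). As in \cite{ds}, `two-loop' refers to the irreducible diagrams with one charged loop, renormalized on shell, and the scalar has no quartic coupling.

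\section{Lagrangians in a constant self-dual field}

We work in Euclidean space and absorb the charge into the background, $D_\mu=\partial_\mu+iA_\mu$. The $l$-loop term in the logarithm of the partition function is $W^{(l)}=\int d^4x\,\cL^{(l)}$. Any self-dual field satisfies
\begin{equation}
\partial_\mu F_{\mu\nu}=0,\qquad \Box F_{\mu\nu}=0,\qquad
F_{\mu\rho}F_{\nu\rho}=f^2\delta_{\mu\nu},\qquad f^2=\tfrac14F_{\mu\nu}F_{\mu\nu}.
\label{sd}
\end{equation}
The sign $\simeq$ will mean equality up to total derivatives, constants and constant multiples of $f^2$. None of these contributes to amplitudes with $N\ge4$. We put
\begin{equation}
\kappa=\frac{m^2}{2f},\qquad \theta=\kappa\,\partial_\kappa,\qquad
\xi(\kappa)=-\kappa\Bigl(\psi(\kappa)-\ln\kappa+\frac1{2\kappa}\Bigr),
\end{equation}
where $\psi$ is the digamma function. A dot denotes $\partial_\kappa$.

Let $G=(m^2-D^2)^{-1}$ be the scalar propagator, and $G_{\rm free}(z)=mK_1(m|z|)/(4\pi^2|z|)$ its value without field. We remove a straight Wilson line by writing
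\begin{equation}
G(x,y)=e^{-i\int_y^xA}\,g(X,z),\qquad X=\tfrac12(x+y),\quad z=x-y,\quad s=z^2 .
\label{mid}
\end{equation}
The subtracted coincidence limit
\begin{equation}
\cG(X)=\lim_{z\to0}\,\bigl[g(X,z)-G_{\rm free}(z)\bigr]
\end{equation}
is finite. At one loop one has, in any self-dual field \cite{susy},
\begin{equation}
W^{(1)}_\spin\simeq-2W^{(1)}_\scal,\qquad
\frac{\partial W^{(1)}_\scal}{\partial m^2}\simeq-\int d^4x\,\cG .
\label{oneloop}
\end{equation}
For a constant field $\cG=-f\xi/(8\pi^2)$, and the two-loop Lagrangians of \cite{ds} read
\begin{equation}
\cL^{(2)}=\frac{\alpha f^2}{16\pi^3}\,U(\kappa),\qquad
U_\scal=\tfrac32\xi^2-\dot\xi,\qquad U_\spin=-6\xi^2+2\dot\xi .
\label{DS}
\end{equation}
We will not assume (\ref{DS}); it comes out as the lowest order of our calculation.

\section{Two-loop actions in an arbitrary self-dual field}

In this section we show that, for any self-dual background and to all orders in the field,
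\begin{equation}
\boxed{\;W^{(2)}_\spin\simeq-2\,W^{(2)}_\scal-3e^2\int d^4x\;\cG(x)^2\;}
\label{exact}
\end{equation}
For constant fields this follows from (\ref{DS}). Dunne, Gies and Schubert \cite{dgs} obtained the unrenormalized expressions (\ref{bare}) below, and expected their similarity to persist in more general self-dual fields. Eq.~(\ref{exact}) is the precise form of that expectation.

We use the Feynman-gauge photon propagator $\delta_{\mu\nu}\Delta(z)$, regulated by setting $\Delta=1/(4\pi^2s)$ for $s>s_0$ and $\Delta=0$ for $s<s_0$. This preserves background gauge invariance and removes all contact terms, including the seagull diagram. Terms that vanish as $s_0\to0$ will be dropped. We abbreviate $\ell=\ln(m^2s/4)+2\gamma$, with $\gamma$ Euler's constant, and write $\ell_0$ for its value at $s_0$. For two kernels define
\[
(M,N)=\int d^4x\,d^4y\;\Delta(x-y)\,M(x,y)\,N(y,x),
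\]
and let
\begin{equation}
T=(D_\mu GD_\mu,G),\qquad
\tilde T=(D_\mu G,D_\mu G)+(GD_\mu,GD_\mu).
\end{equation}

In a chiral basis self-duality means $(\sigma\!\cdot\! D)(\bar\sigma\!\cdot\! D)=D^2$. The spinor propagator is then \cite{bccl,dgs}
\begin{equation}
S=(\gamma\!\cdot\! D+m)^{-1}=
\begin{pmatrix} mG&-G\,\sigma\!\cdot\! D\\
-\bar\sigma\!\cdot\! D\,G&\ (1+\bar\sigma\!\cdot\! D\,G\,\sigma\!\cdot\! D)/m\end{pmatrix}.
\end{equation}
The spinor diagram is $\frac{e^2}2\,{\rm tr}\,(\gamma_\mu S\gamma_\mu,S)$. Its trace is done with $\sigma_\mu M\bar\sigma_\mu=2\,{\rm tr}M$ and $\sigma_\mu\bar\sigma_\nu\sigma_\mu=-2\sigma_\nu$. Together with the scalar diagram this gives
\begin{equation}
W^{(2)}_{\scal,\rm bare}=-\frac{e^2}2\,(2T+\tilde T),\qquad
W^{(2)}_{\spin,\rm bare}=\frac{e^2}2\,(16T-4\tilde T).
\label{bare}
\end{equation}
By the product rule,
\begin{equation}
Q\equiv\tilde T-2T=\int d^4x\,d^4y\;\Delta(x-y)\,
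\frac{\partial}{\partial x_\mu}\frac{\partial}{\partial y_\mu}\bigl[G(x,y)G(y,x)\bigr].
\label{Qdef}
\end{equation}
Since $\Delta$ is harmonic outside the cutoff, $Q$ depends only on the short-distance behaviour of $G$.

To find that behaviour we use the equation for $g$, familiar from gauge-invariant Wigner functions \cite{vge}. Multiplication of $G$ by $D_\mu$ from the left or from the right acts on $g$ as $\Pi_\mu\pm\frac12\nabla_\mu$, where
\begin{align}
\Pi_\mu&=\frac{\partial}{\partial z_\mu}+iw_\mu,&
w_\mu&=\int_{-1/2}^{1/2}d\lambda\,\lambda\,z_\nu F_{\nu\mu}(X+\lambda z),\nonumber\\
\nabla_\mu&=\frac{\partial}{\partial X_\mu}+iu_\mu,&
u_\mu&=\int_{-1/2}^{1/2}d\lambda\,z_\nu F_{\nu\mu}(X+\lambda z).
\end{align}
Note that $z\cdot w=\partial_z\cdot w=\partial_X\cdot u=0$. Averaging the left and right field equations gives
\begin{equation}
\bigl(m^2-\Pi^2-\tfrac14\nabla^2\bigr)\,g=\delta(z).
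\label{geq}
\end{equation}
The difference $\hat g=g-G_{\rm free}$ obeys the same equation with the source $-(w^2+\frac14u^2)G_{\rm free}$. This source is H\"older continuous and equals $-f^2/(16\pi^2)$ at $z=0$. Order by order in the field, $\hat g$ is therefore twice differentiable at $z=0$, and its average over the directions of $z$ is
\begin{equation}
[\hat g]_{\rm av}=\cG+\frac s8\Bigl(m^2\cG-\frac14\Box\cG+\frac{f^2}{16\pi^2}\Bigr)+o(s).
\end{equation}

Let a bar denote $z\to-z$. In (\ref{Qdef}) we have $\partial_x\cdot\partial_y=\frac14\partial_X^2-\partial_z^2$. Moreover $d^4z\,\Delta=ds/4$ after angular averaging, and $\partial_z^2=4\,\partial_s^2\,s$ on radial functions. Hence $Q\simeq\int d^4X\,\partial_s(s[g\bar g]_{\rm av})|_{s_0}$. With $4\pi^2sG_{\rm free}=1+\frac14m^2s(\ell-1)+\ldots$ this becomes
\begin{equation}
Q\simeq\int d^4x\,\Bigl[\cG^2+\frac{m^2}{16\pi^2}(2\ell_0+1)\,\cG\Bigr].
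\label{Q}
\end{equation}

It remains to renormalize the mass; the vertex and wave function counterterms cancel by background gauge invariance. Write the bare mass as $m^2+\delta m^2$. With our regulator the on-shell conditions are
\begin{align}
\delta m^2_\scal&=-e^2\int d^4z\,e^{-iP\cdot z}\Delta\,(\partial+iP)^2G_{\rm free}
&&\text{at }P^2=-m^2,\nonumber\\
\delta m^2_\spin&=-2me^2\int d^4z\,e^{-iP\cdot z}\Delta\,(4m+2\gamma\!\cdot\!\partial)G_{\rm free}
&&\text{at }i\gamma\!\cdot\! P=-m.
\end{align}
The angular average of the exponential is $2I_1(y)/y$ with $y=m|z|$. The two expressions become $-\frac{e^2m^2}{2\pi^2}(\mu_1+\mu_2)$ and $-\frac{e^2m^2}{2\pi^2}(4\mu_1-2\mu_2)$, where
\[
\mu_\nu=\int_{m\sqrt{s_0}}^\infty\frac{dy}y\,I_\nu K_\nu
=\frac{\psi(\nu)+\psi(\nu+1)+2\gamma-\ell_0}{4\nu}.
\]
The last step uses the standard Mellin transform of $I_\nu K_\nu$. Thus
\begin{equation}
\delta m^2_\scal=\frac{e^2m^2}{16\pi^2}\Bigl(3\ell_0-\frac92\Bigr),\qquad
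\delta m^2_\spin=\frac{e^2m^2}{16\pi^2}\,(6\ell_0-3).
\end{equation}
By (\ref{oneloop}) the counterterms are $-\delta m^2_\scal\int\cG$ and $2\delta m^2_\spin\int\cG$. Define
\begin{equation}
T_R=T+\int d^4x\,\Bigl[\cG^2+\frac{m^2}{8\pi^2}(\ell_0-1)\,\cG\Bigr].
\label{TR}
\end{equation}
When the counterterms are added to (\ref{bare}) and (\ref{Q}) is used, all explicit terms linear in $\cG$ cancel. We are left with
\begin{equation}
W^{(2)}_\scal\simeq e^2\Bigl(\frac32\int\cG^2-2T_R\Bigr),\qquad
W^{(2)}_\spin\simeq e^2\Bigl(-6\int\cG^2+4T_R\Bigr).
\label{Wren}
\end{equation}
Eliminating $T_R$ proves (\ref{exact}).

\section{The derivative expansion}

We now count $F$ as being of order one, and expand in the number of derivatives acting on it. The result, derived in this section and the next, is
\begin{equation}
\boxed{\;\cL^{(2)}\simeq\frac{\alpha}{16\pi^3}\Bigl[f^2\,U(\kappa)+\frac{(\partial_\mu f)^2}{f}\,Z(\kappa)\Bigr]+O(\partial^4)\;}
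\label{main}
\end{equation}
Here $U$ is as in (\ref{DS}), and
\begin{equation}
Z_\scal=\tfrac32Z_\cG-2Z_T,\qquad Z_\spin=-6Z_\cG+4Z_T,
\end{equation}
\begin{equation}
Z_\cG=\frac{\xi\,(2+\theta)q}{36}-\frac{pq}{18},\qquad
Z_T=\frac{\kappa p^2}{16}+\frac{(8+8\theta-3\theta^2)\,p}{144},
\label{ZT}
\end{equation}
with
\begin{equation}
p=2(\xi-\theta\xi)=2\kappa^2\dot\psi(\kappa)-2\kappa-1,\qquad q=1-3\kappa p .
\label{pq}
\end{equation}

At second order there are two invariants,
\[
J_a=\tfrac14(\partial_\rho F_{\mu\nu})^2,\qquad J_b=(\partial_\mu f)^2 .
\]
From $\Box F_{\mu\nu}=0$ we get $f\Box f=J_a-J_b$. An integration by parts then gives, for any function $Y(\kappa)$,
\begin{equation}
\frac{J_a}f\,Y\simeq\frac{J_b}f\,(1+\theta)Y .
\label{parts}
\end{equation}
This is why one function $Z$ suffices in (\ref{main}).

We solve (\ref{geq}) as $g=g_0+g_1+g_2+\ldots$, where $g_n$ contains $n$ derivatives and has parity $(-1)^n$ in $z$. To the required order,
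\[
u_\mu=z_\nu\bigl[1+\tfrac1{24}(z\cdot\partial)^2\bigr]F_{\nu\mu},\qquad
w_\mu=\tfrac1{12}z_\nu\,(z\cdot\partial)F_{\nu\mu}.
\]
The correction to $u_\mu$ enters only through $u^2$, where its angular average is proportional to $\Box F=0$. We omit it from now on, so that $u^2=f^2s$. With ${\cal H}=-\partial_z^2+\frac14f^2s+m^2$ the equations are
\begin{align}
{\cal H}g_0&=\delta(z),\qquad {\cal H}g_1=\tfrac i2\,u\cdot\partial_Xg_0,\nonumber\\
{\cal H}g_2&=\tfrac i2\,u\cdot\partial_Xg_1+2i\,w\cdot\partial_zg_1-w^2g_0+\tfrac14\partial_X^2g_0 .
\label{hier}
\end{align}

Put $t=fs/2$ and let a prime denote $\partial_t$. For a radial function $y$ one has ${\cal H}(y/s)=f^2Hy$, with the Coulomb operator
\[
H=-\partial_t^2+V,\qquad V=\frac14+\frac\kappa t .
\]
Hence $g_0=\phi/(4\pi^2s)$, where $\phi$ is the decaying solution of $H\phi=0$ with $\phi(0)=1$. It is a Whittaker function,
\begin{equation}
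\phi=\Gamma(1+\kappa)\,W_{-\kappa,1/2}(t)=1+t\,[\kappa(\ell-1)-\xi]+O(t^2\ln t).
\label{phi}
\end{equation}
Derivatives with respect to $X$ act on $\phi$ through $\cD=f\partial_f=t\partial_t-\theta$. We define
\begin{equation}
\chi=\cD\phi=t\phi'-\kappa\dot\phi,\qquad \zeta=(\cD-2)\chi,\qquad \omega=2\phi'-\dot\phi .
\end{equation}
Both $\chi$ and $\zeta$ are $O(t)$ at the origin, and $\chi'(0)=\theta\xi-\xi$. Differentiating $H\phi=0$, and using $[\cD,t^2H]=t^2/2$, gives
\begin{equation}
H\dot\phi=-\frac\phi t,\qquad H\chi=-\frac\phi2,\qquad H\zeta=-\chi,\qquad
H\omega=\frac{2\kappa+t}{t^2}\,\phi .
\label{Hrel}
\end{equation}

At first order we set $g_1=i\beta\eta/(4\pi^2f)$, where $\beta=u\cdot\partial f$ and $\eta$ is radial. Then (\ref{hier}) becomes $t\eta''+3\eta'-tV\eta=-h/8$, with $h=\chi/t$. By (\ref{Hrel}),
\begin{equation}
th''+2h'=tVh+\tfrac12\phi .
\label{heq}
\end{equation}
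Differentiating (\ref{heq}) once shows that the required solution is
\begin{equation}
\eta=-\tfrac12h'+\tfrac1{12}\phi .
\label{eta}
\end{equation}
It decays at infinity and is only logarithmic at $t=0$, whereas the decaying homogeneous solution behaves as $t^{-2}$.

At second order we need only the angular average of $g_2$. From (\ref{sd}),
\begin{gather}
[\beta^2]_{\rm av}=\tfrac14sf^2J_b,\qquad
[u\cdot\partial_X\beta]_{\rm av}=\tfrac14s\,\partial_\mu(f^2\partial_\mu f)=\tfrac14sf(J_a+J_b),\nonumber\\
[w\cdot\partial_z\beta]_{\rm av}=0,\qquad [w^2]_{\rm av}=\tfrac1{576}s^2J_a .
\label{avs}
\end{gather}
In addition $\partial_X^2g_0=(J_a\chi+J_b\zeta)/(4\pi^2f^2s)$. Writing
\[
[g_2]_{\rm av}=\frac{J_a\phi_a+J_b\phi_b}{4\pi^2f^3s},
\]
we obtain from (\ref{hier}) and (\ref{eta})
\begin{align}
H\phi_a=S_a&\equiv\frac{\chi}{8t}-\frac{t\eta}4-\frac{t\phi}{288}=\frac{\chi'}8-\frac{7\,t\phi}{288},\nonumber\\
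H\phi_b=S_b&\equiv\frac{\zeta}{8t}-\frac{t\,\cD\eta}4=\frac{\zeta'}8-\frac{t\chi}{48}.
\label{sources}
\end{align}
The functions $\phi_a,\phi_b$ decay at infinity. They vanish at $t=0$, since the strength of the delta function is already fixed by $g_0$. With the notation $\av y=\int_0^\infty y\,dt$, Green's identity gives $\phi_i'(0)=\av{\phi S_i}$ for $i=a,b$. Therefore
\begin{equation}
\cG=-\frac{f\xi}{8\pi^2}+\frac{J_a\av{\phi S_a}+J_b\av{\phi S_b}}{8\pi^2f^2}+O(\partial^4).
\label{G2}
\end{equation}

We turn to $T$. Away from $x=y$ one has $D_\mu GD_\mu=m^2G-\frac12[D_\mu,[D_\mu,G]]$, and the commutator with $D_\mu$ acts on $g$ as $\nabla_\mu$. After an integration by parts,
\begin{equation}
T\simeq\int d^4X\,d^4z\;\Delta\,\Bigl[m^2g\bar g+\tfrac12\,\nabla_\mu g\,\overline{\nabla_\mu g}\Bigr].
\label{Tsym}
\end{equation}

Let $t_0=fs_0/2$. At zeroth order the density of $T$ is, by (\ref{Hrel}),
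\[
\frac{f^2}{128\pi^4}\int_{t_0}^\infty\phi\,H\omega\,dt
=\frac{f^2}{128\pi^4}\,(\omega'\phi-\omega\phi')\big|_{t_0}
\simeq\frac{f^2}{128\pi^4}\bigl[\dot\xi-2\xi^2+4\kappa\xi(\ell_0-1)\bigr].
\]
Here we used $\omega'=2V\phi-\dot\phi'$ and (\ref{phi}). The last two terms cancel in (\ref{TR}), so the density of $T_R$ is $f^2\dot\xi/(128\pi^4)$. Inserting this in (\ref{Wren}) reproduces (\ref{DS}).

The first-order terms of (\ref{Tsym}) vanish. At second order the bracket is
\[
\bigl(m^2+\tfrac12f^2s\bigr)(2g_0g_2-g_1^2)+\tfrac12(\partial_Xg_0)^2+2i\,g_1\,u\cdot\partial_Xg_0 ,
\]
after one more integration by parts in $X$. With (\ref{avs}) the density of $T$ at this order becomes
\begin{gather}
\frac1{64\pi^4f}\Bigl[\,\sum_{i=a,b}J_i\int_{t_0}^\infty\phi_i\,H\omega\,dt+J_bR\Bigr],\nonumber\\
R=\Bigl\langle(2\kappa t+t^2)\,\eta^2+\frac{h^2}4-\eta\chi\Bigr\rangle .
\label{Rdef}
\end{gather}
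Because the weight multiplying $\phi_i$ is $H\omega$, we never have to solve (\ref{sources}); this is the interchange device of Dalgarno and Lewis \cite{qm}. Since $\omega=2(\kappa\ell-\xi)+O(t\ln t)$,
\[
\int_{t_0}^\infty\phi_i\,H\omega\,dt=\av{\omega S_i}+2\,[\xi-\kappa(\ell_0-1)]\,\phi_i'(0).
\]
By (\ref{G2}), the boundary term is cancelled exactly by the second-order part of the integral in (\ref{TR}). Using (\ref{parts}), we find that the second-order densities of $\int\cG^2$ and $T_R$ are $J_bZ_\cG/(64\pi^4f)$ and $J_bZ_T/(64\pi^4f)$, where
\begin{align}
Z_\cG&=-2(1+\theta)\bigl(\xi\av{\phi S_a}\bigr)-2\xi\av{\phi S_b},\nonumber\\
Z_T&=(1+\theta)\av{\omega S_a}+\av{\omega S_b}+R .
\label{Zint}
\end{align}
All these integrals converge. With (\ref{Wren}) this establishes the form (\ref{main}).

\section{The radial integrals}

The integrals in (\ref{Zint}) follow from three identities:
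\begin{align}
(y_1y_2'-y_1'y_2)'&=y_2\,Hy_1-y_1\,Hy_2,\label{W}\\
\av{\cD y}&=-(1+\theta)\av y,\label{Sc}\\
\tfrac12(y^2)'''-2V(y^2)'-V'y^2&=-3y'\,Hy-y\,(Hy)' .\label{Vir}
\end{align}
The last one underlies the Kramers-Pasternack relations for the hydrogen atom \cite{qm}. To use (\ref{W}) or (\ref{Vir}) `with weight $t^k$' will mean to multiply by $t^k$ and integrate by parts over $(0,\infty)$.

First, (\ref{W}) for the pair $(\phi,\chi)$ gives $\av{\phi^2}=-2\chi'(0)=p$, the function in (\ref{pq}). Then (\ref{Vir}) for $y=\phi$, with weights $t^2,t^3,t^4$, gives
\begin{equation}
\av{t\phi^2}=q,\qquad
r\equiv\av{t^2\phi^2}=2p-\tfrac{10}3\kappa q,\qquad
\av{t^3\phi^2}=6q-\tfrac72\kappa r .
\label{mom}
\end{equation}
We abbreviate $\rho=(1+\theta)p$, so that $\dot q=-3\rho$.

Next come the integrals linear in $\chi$. Eq.~(\ref{Sc}) for $y=\phi^2$ and $y=t\phi^2$ gives
\begin{equation}
\av{\phi\chi}=-\tfrac12\rho,\qquad
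\av{t\phi\chi}=-\tfrac12(2+\theta)q=\tfrac32\kappa\rho-q .
\end{equation}
Eq.~(\ref{W}) for $(\phi,\chi)$ with weights $t,t^2,t^3$, and for $(\dot\phi,\chi)$ with weights $1,t$, gives
\begin{gather}
\av{\phi\chi'}=-\frac q4,\qquad
\av{t\phi\chi'}=\frac\rho4-\frac r8,\qquad
\av{t\phi'\chi}=\frac\rho4+\frac r8,\nonumber\\
\av{t^2\phi'\chi}=\frac{\av{t^3\phi^2}}{12}-\av{t\phi\chi},\qquad
\kappa\av{\phi\chi/t}=\frac{\theta p}4,\qquad
\av{\dot\phi\chi'}=\frac\rho8 .
\end{gather}

For the remaining integrals we apply (\ref{W}) to $(\chi,\zeta)$ with weight $1$, to $(\phi,\zeta)$ with weight $t$, and to $(\dot\phi,\zeta)$ with weights $1,t$:
\begin{gather*}
\av{\phi\zeta}=2\av{\chi^2},\qquad
\av{\phi\zeta'}=-\tfrac12\av{t\phi\chi},\\
\av{\phi\zeta/t}=\av{\dot\phi\chi},\qquad
2\av{\dot\phi\zeta'}=\av{\phi\zeta}-\av{t\dot\phi\chi}.
\end{gather*}
Eq.~(\ref{Sc}) for $\phi\chi$ and $\phi\chi/t$, and eq.~(\ref{Vir}) for $y=\chi$ with weights $1,t^2$, add
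\begin{gather*}
\av{\phi\zeta+\chi^2}=-(3+\theta)\av{\phi\chi},\qquad
\av{(\phi\zeta+\chi^2)/t}=-(2+\theta)\av{\phi\chi/t},\\
\kappa\av{\chi^2/t^2}=-\chi'(0)^2-\av{\phi\chi'},\qquad
\av{t\chi^2}+3\kappa\av{\chi^2}=-2\av{t\phi\chi}-\tfrac1{12}\av{t^3\phi^2}.
\end{gather*}
With $\kappa\dot\phi=t\phi'-\chi$ these relations are solved by
\begin{align}
\av{\chi^2}&=\frac{(3+\theta)\rho}6,&
\kappa\av{\phi\zeta/t}&=\frac r8-\frac{(3+2\theta)\rho}{12},\nonumber\\
\kappa\av{\chi^2/t}&=\frac{(3-\theta)\rho}{12}-\frac r8,&
\av{t\dot\phi\chi}&=\frac{(6+\theta)\rho}2-\frac{7r}{12},\nonumber\\
\kappa\av{\chi^2/t^2}&=\frac{q-p^2}4,&
\av{\dot\phi\zeta'}&=\frac{7r}{24}-\frac{(12+\theta)\rho}{12}.
\end{align}
Since $\av{\phi'\chi'}=-\av{V\phi\chi}$ and $\av{\phi'\zeta'}=-\av{V\phi\zeta}$, it follows that
\begin{align*}
\av{\omega\chi'}&=\frac{(1-3\theta)p}8,&
\av{t\omega\phi}&=\frac{(1+3\theta)p}2,\\
\av{\omega\zeta'}&=\frac{(4+\theta)\rho}4-\frac{13r}{24},&
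\av{t\omega\chi}&=\frac{5r}6-\frac{(5+\theta)\rho}2 .
\end{align*}
The sources (\ref{sources}) thus yield
\begin{align}
\av{\phi S_a}&=-\frac q{18},&
\av{\phi S_b}&=\frac{(2+\theta)q}{24},\nonumber\\
\av{\omega S_a}&=\frac{(1-24\theta)p}{288},&
\av{\omega S_b}&=\frac{(17+4\theta)\rho}{96}-\frac{49r}{576}.
\label{Sint}
\end{align}

Finally we insert (\ref{eta}) in (\ref{Rdef}). The terms $\frac14h^2+\frac12thh'$ form a total derivative and drop out, leaving
\[
R=\Bigl\langle(2\kappa t+t^2)\Bigl(\frac{h'^2}4-\frac{h'\phi}{12}+\frac{\phi^2}{144}\Bigr)\Bigr\rangle-\frac{\av{\phi\chi}}{12}.
\]
We multiply (\ref{heq}) by $h$ and by $th$ and integrate, using $h(0)=-p/2$. This gives the first line below; the second follows from $th'=\chi'-\chi/t$:
\begin{align*}
\kappa\av{th'^2}&=\frac r{32}-\frac{(3-\theta)\rho}{48}-\frac{\theta p}8-\frac{\kappa q}4+\frac{\kappa p^2}8,&
\av{t^2h'^2}&=\frac r8-\frac{(3-\theta)\rho}{24},\\
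\kappa\av{th'\phi}&=-\frac{\kappa q+\theta p}4,&
\av{t^2h'\phi}&=\frac{3\rho}4-\frac r8 .
\end{align*}
Therefore
\begin{equation}
R=\frac{(\theta-4)\rho}{48}+\frac{37r}{576}-\frac{5\kappa q}{72}-\frac{\theta p}{48}+\frac{\kappa p^2}{16}.
\end{equation}
When this is added to $\av{\omega S_b}$ and $r$ is taken from (\ref{mom}), the terms in $\kappa q$ cancel:
\begin{equation}
\av{\omega S_b}+R=\frac{(3+2\theta)\rho}{32}-\frac{(2+\theta)p}{48}+\frac{\kappa p^2}{16}.
\label{last}
\end{equation}
Substituting (\ref{Sint}) and (\ref{last}) into (\ref{Zint}) gives (\ref{ZT}), and the derivation is complete.

\section{The $N$-photon amplitudes}

At each order in the field and in derivatives, $g$ decays exponentially in $|z|$. The weak-field expansion of (\ref{main}) therefore gives the first two terms of the low-energy expansion of the amplitudes. With Bernoulli numbers $B_{2k}$ and $b_k=B_{2k}/(2k)$, the large-$\kappa$ expansions are
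\begin{equation}
\xi\sim\sum_{k\ge1}b_k\,\kappa^{1-2k},\qquad
p\sim2\sum_{k\ge1}B_{2k}\,\kappa^{1-2k},\qquad
q\sim-6\sum_{k\ge1}B_{2k+2}\,\kappa^{-2k}.
\end{equation}
For $l=1,2$ we write
\begin{equation}
\cL^{(l)}\sim\frac1{16\pi^2}\Bigl(\frac\alpha\pi\Bigr)^{l-1}\sum_{n\ge2}
\Bigl[c^{(l)}(n)\,f^2\kappa^{2-2n}+d^{(l)}(n)\,\frac{(\partial f)^2}f\,\kappa^{1-2n}\Bigr].
\label{weak}
\end{equation}

At one loop, (\ref{G2}), (\ref{Sint}) and (\ref{parts}) show that the second-order part of $\cG$ is equivalent to $-J_b(2+\theta)q/(576\pi^2f^2)$. Integrating (\ref{oneloop}) from $m=\infty$ gives
\begin{equation}
c^{(1)}_\scal(n)=-\frac{B_{2n}}{n(n-1)},\qquad
d^{(1)}_\scal(n)=-\frac{2(n-1)}{3(2n-1)}\,B_{2n+2},
\end{equation}
and the spinor coefficients are $-2$ times these. At two loops the constant-field coefficients are those of \cite{ds}, in our normalization
\begin{align}
c^{(2)}_\scal(n)&=(2n-3)\,b_{n-1}+\frac32\sum_{k=1}^{n-1}b_kb_{n-k},\nonumber\\
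c^{(2)}_\spin(n)&=-2(2n-3)\,b_{n-1}-6\sum_{k=1}^{n-1}b_kb_{n-k}.
\end{align}
The new coefficients are $d^{(2)}_\scal=\frac32d_\cG-2d_T$ and $d^{(2)}_\spin=-6d_\cG+4d_T$, where
\begin{align}
d_\cG(n)&=\sum_{k=1}^{n-1}\frac{n+3k-1}{6k}\,B_{2k}B_{2n+2-2k},\nonumber\\
d_T(n)&=\frac{13-4n-12n^2}{72}\,B_{2n}+\frac14\sum_{k=1}^nB_{2k}B_{2n+2-2k}.
\label{dn}
\end{align}
The two terms of $d_T(1)$ cancel. This is a first check, because a term $(\partial f)^2/m^2$ would not be polynomial in $F$. The lowest nonzero values are
\[
d^{(2)}_\scal(2)=-\frac{43}{1080},\quad d^{(2)}_\scal(3)=\frac{781}{10800},\quad
d^{(2)}_\spin(2)=\frac{49}{540},\quad d^{(2)}_\spin(3)=-\frac{2963}{18900}.
\]

Now take $F=\sum_{i=1}^NF_i\,e^{ik_i\cdot x}$ with $N=2n$ photons of positive helicity and $\sum k_i=0$, and keep the term linear in every $F_i$. Then $f^2=\sum_{i<j}a_{ij}\,e^{i(k_i+k_j)\cdot x}$, where $a_{ij}=\frac12F_{i\,\mu\nu}F_{j\,\mu\nu}$ is proportional to $e^2[ij]^2$ in spinor notation. Put $x_{ij}=-(k_i+k_j)^2/m^2$. Since $f^{2n-2}(\partial f)^2\simeq-f^{2n-2}\,\Box f^2/(4n-4)$, eq.~(\ref{weak}) gives
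\begin{align}
\Gamma^{(l)}_N={}&\frac{n!}{16\pi^2}\Bigl(\frac\alpha\pi\Bigr)^{l-1}\Bigl(\frac2{m^2}\Bigr)^{N-2}
\sum_{\cal P}\ \prod_{(ij)\in{\cal P}}a_{ij}\nonumber\\
&\times\Bigl[c^{(l)}(n)-\frac{d^{(l)}(n)}{2n(n-1)}\sum_{(ij)\in{\cal P}}x_{ij}+O(k^4/m^4)\Bigr].
\label{amp}
\end{align}
The sum runs over all partitions $\cal P$ of the photons into pairs.

For $N=4$ let $x_s,x_t,x_u$ be the Mandelstam variables in units of $m^2$. Then $a_{12}a_{34}=Cm^4x_s^2$, with $C$ symmetric in the four photons. Writing $\Gamma^{(l)}_4=-\frac C{4\pi^2}(\frac\alpha\pi)^{l-1}M^{(l)}$, we find
\begin{align}
M^{(1)}_\spin&=\tfrac1{15}(x_s^2+x_t^2+x_u^2)+\tfrac2{63}\,x_sx_tx_u+\ldots,\nonumber\\
M^{(2)}_\spin&=\tfrac5{12}(x_s^2+x_t^2+x_u^2)+\tfrac{49}{180}\,x_sx_tx_u+\ldots,\nonumber\\
M^{(2)}_\scal&=-\tfrac3{16}(x_s^2+x_t^2+x_u^2)-\tfrac{43}{360}\,x_sx_tx_u+\ldots
\end{align}
The first two lines agree with eqs.~(2.22) and (2.23) of Ajjath, Chaubey and Shao \cite{acs2}, with $\alpha_sC_F\to\alpha$. They obtained the coefficient $49/180$ by expanding the full four-photon amplitude in dimensional regularization, so this is an independent test of (\ref{ZT}).

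The exact relation (\ref{exact}) applies to the amplitudes at all energies. Our position-space integrals converge for $|k_i|\ll m$, and the identity extends from there by analytic continuation. For $N=4$ we need $\cG$ only at second order in the field. There it is the known scalar-loop form factor for Higgs decay into two photons \cite{djouadi}:
\[
\cG=-\frac{\Phi(\Box/m^2)\,f^2}{48\pi^2m^2}+O(F^4),\qquad
\Phi(x)=\frac{48}{x^2}\Bigl[\arcsin^2\frac{\sqrt x}2-\frac x4\Bigr].
\]
Hence
\begin{equation}
M^{(2)}_\scal=-\frac12M^{(2)}_\spin+\frac1{48}\sum_{x=x_s,x_t,x_u}x^2\,\Phi(x)^2 .
\label{scal4}
\end{equation}
Since $M^{(2)}_\spin$ is known analytically \cite{acs1}, this determines the two-loop all $+$ four-photon amplitude of massive scalar QED at arbitrary kinematics.

Lastly, consider large $N$. From $|B_{2k}|\sim2(2k)!/(2\pi)^{2k}$ one has $\sum_{k=1}^n|B_{2k}B_{2n+2-2k}|=O(|B_{2n}|)$, the sum being dominated by its end terms. Thus $d_\cG=O(n|B_{2n}|)$, and
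\[
d^{(2)}_\scal(n)=\frac{n^2}3B_{2n}\,[1+O(1/n)],\qquad
d^{(1)}_\scal(n)=\frac{n^2}{3\pi^2}B_{2n}\,[1+O(1/n)].
\]
The spinor coefficients are $-2$ times these to the same accuracy. In both theories, therefore,
\begin{equation}
\lim_{n\to\infty}\ \frac\alpha\pi\,\frac{d^{(2)}(n)}{d^{(1)}(n)}=\alpha\pi .
\label{limit}
\end{equation}
This is the limit found in \cite{ds} for the leading low-energy term, and related there to the factor $1+\alpha\pi$ in the weak-field pair creation rate \cite{lr}. Eq.~(\ref{limit}) shows that it holds for the momentum-dependent correction as well.

\section{Conclusions}

The simplicity of two-loop self-dual QED does not depend on the field being constant. The relation (\ref{exact}) between the spinor and scalar theories holds in every self-dual background. The two-derivative terms (\ref{main}) are again quadratic in polygamma functions, and they give the irreducible two-loop all $+$ amplitudes to next-to-leading order at low energy for all $N$.

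We have not included the reducible diagram with two charged loops \cite{gk}. It is separately gauge invariant, is built from one-loop currents, and does not contribute to the four-photon amplitude. We have also stopped at two derivatives. Eqs.~(\ref{geq}) and (\ref{Tsym}) hold to all orders, but we do not know whether the radial integrals always reduce to polygamma functions. The four-derivative order would be the next test, and the four-photon coefficients of \cite{acs2} are available to check it.

\end{document}
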